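\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts}

\newcommand{\er}{\mathbf{r}}
\newcommand{\ka}{\mathbf{k}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Stable patterns from the rotonlike instability of spinor Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rotonlike instability of an antiferromagnetic spin-1 condensate, known to generate transient
structures, also gives rise to stationary patterns whose entire Bogoliubov spectrum is real.
At weak magnetic field and away from resonances, such a pattern exists throughout the instability window of a
confined condensate. We obtain stable polygons in circular traps, a tetrahedron in spherical traps,
two- and three-dimensional crystals in periodic boxes, and stripes on a ring beyond the weak-field limit.
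The stability of these excited states is established by counting their negative-energy modes.
\end{abstract}

\maketitle

Spinor condensates offer a clean setting for studying how an isolated quantum fluid develops spatial
order~\cite{Reviews}. Their collisions are described by a few scattering lengths, their internal state can be
prepared at will, and the energy stored in the spin can be released into motion by a magnetic field.
Whether the resulting order can last is a separate question, since there is no dissipation to select a pattern
and hold it in place.

A striking example is the rotonlike instability found by Matuszewski~\cite{M} in the phase-matched (PM) state
of an antiferromagnetic spin-1 gas. In his simulations it produces periodic, polygonal, polyhedral and crystalline
structures, all of them transient. Related patterns were observed in a spin-2 gas~\cite{Kron}.
Later studies refined the linear theory of uniform states and added oscillatory
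instabilities~\cite{Bernier,Tasgal,Pu}. In other systems, square lattices in periodically driven condensates were
observed and explained by amplitude equations~\cite{Driven}, stable excited structures of binary mixtures were
found numerically~\cite{Binary}, and symmetry-breaking bifurcations of trapped excited states were
analyzed recently~\cite{Recent}. We know of no earlier result showing that a pattern born from the
rotonlike instability is stable.

In this Letter we prove that all four kinds of pattern exist as stable stationary states in the model of
Ref.~\cite{M}, with no driving, damping or long-range force. We also derive which shape is selected and where the
crystals become stable. Throughout, \emph{stable} means that every Bogoliubov frequency is real, for arbitrary
perturbations of all three components. Our general tools, equivariant bifurcation theory~\cite{GSS} and the
counting of Krein signatures~\cite{KKS}, are standard.

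The gas has interaction energy density $(c_0n^2+c_2\mathbf{F}^2)/2$ with $c_0,c_2>0$, and quadratic Zeeman energy
density $\delta E\,(n_++n_-)$ with $\delta E\propto B^2$. It is held in $d\le3$ dimensions by a smooth potential
$V\ge0$ that grows to infinity, or in a periodic box. We set $\hbar=2m=1$, rescale the fields so that $c_0+c_2=1$,
and define
\begin{equation}
\sigma=\frac{2c_2}{c_0+c_2}\in(0,2),\quad \kappa=1-\sigma,\quad b=\frac{\delta E}{2}.
\end{equation}
The components $m_f=+1,-1,0$ along a transverse axis are
$u,v=(\psi_++\psi_-)/2\pm\psi_0/\sqrt2$ and $w=(\psi_+-\psi_-)/\sqrt2$.
Since $\mathbf{F}^2=n^2-|w^2-2uv|^2$, the Gross-Pitaevskii equations for $\Psi=(u,v,w)$ are
$i\partial_t\Psi=\delta G/\delta\Psi^*$, with
\begin{align}\label{G}
G=\int d\er\,\Big[&|\nabla\Psi|^2+(V-\mu)n+\frac{n^2}{2}-\frac{\sigma}{4}|w^2-2uv|^2\nonumber\\
&+2b\Re(u^*v)+b|w|^2\Big].
\end{align}
A term $bn$ has been absorbed in $\mu$. All stationary states below have $w=0$, and hence zero magnetization along
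the field.

At $b=0$ the PM state is $\Psi=(\phi,0,0)$, where $\phi>0$ solves $L_-\phi=0$. Its excitations are governed by
\begin{gather}
L_-=-\nabla^2+V-\mu+\phi^2\ge0,\nonumber\\
L_+=L_-+2\phi^2>0,\qquad h=L_--\sigma\phi^2 .
\end{gather}
The squared frequencies of the density modes are the eigenvalues of $L_-L_+$. The spin-wave frequencies are the
eigenvalues of $L_-$, and the quadrupole frequencies are those of $h$. A finite, nonzero number of quadrupole modes
have negative energy.

We speak of a \emph{threshold} when an eigenvalue $\lambda$ of $h$ vanishes, and write $E$ for its real eigenspace.
In a uniform gas this is the roton condition $\hbar^2k^2=4mc_2n$ of Ref.~\cite{M}.
A threshold is \emph{regular} if two conditions hold.
(a)~The symmetry group of the trap acts on $E$ by a nontrivial, absolutely irreducible representation.
(b)~For no negative eigenvalue $\lambda_i$ of $h$ is $|\lambda_i|$ a density or quadrupole frequency.
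In a periodic box, (b) is required only for pairs of modes whose wave vectors add up to an integer combination of
those in $E$. ``Near a threshold'' means that $b>0$ and the changes of $\mu$ and $\sigma$ are sufficiently small,
with no restriction on their ratios. The quantities $\phi$, $\lambda$ and $E$ are then taken at the current $\mu$
and $\sigma$. We write $a=x+iy$, with $x,y\in E$, for the projection of $v$ on the critical modes.
Our results are the following.

(i) \emph{Stable patterns.} Near any regular threshold there are numbers $\lambda_\pm=\lambda+O(b^2)$, with
\begin{equation}\label{window}
\lambda_+-\lambda_-=\Gamma b^2+O(b^4),\qquad \Gamma>0,
\end{equation}
such that the PM state is unstable exactly when $\lambda_-<0<\lambda_+$.
Whenever $\lambda_-<0$, there is a stable stationary state with $a\neq0$, which breaks the symmetry of the trap.
This covers the whole instability window and continues beyond it.

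(ii) \emph{Stripes at any field.} The uniform PM state exists for $0<\delta E<2c_2n$~\cite{MAK}.
Fix any such field and a ring holding $j$ roton wavelengths. Suppose that the $(u,v)$ modes of longer wavelength,
apart from the phase mode, have real nonzero frequencies, and that the energy has a definite sign on the full
$(u,v)$ eigenspace of each of these frequencies. Then stripes with $j$ periods branch off continuously into the
unstable side, and they are stable near onset. For $j=1$ the assumption always holds.

(iii) \emph{Polygons and the tetrahedron.} A circular or spherical trap has a threshold for every angular momentum
$\ell\ge1$. Each can be made regular by an arbitrarily small change of $V(r)$ and $\sigma$.
Near a regular threshold of a circular trap, the stable state of (i) has $\ell$-fold rotational symmetry.
For $\lambda_-\le-2\Gamma b^2$, its $m_f=0$ density along the field has a polygonal modulation
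$\cos\ell(\vartheta-\vartheta_0)$ of order $|\lambda_-|^{1/2}$.
Near a regular $\ell=3$ threshold of a spherical trap, there is $\theta>0$ such that for $-\theta b^2<\lambda_-<0$
the stable state of (i) has exact tetrahedral symmetry. In suitable Cartesian coordinates,
\begin{equation}
a\propto iR(r)\,r_1r_2r_3/r^3 ,
\end{equation}
where $R$ is the radial part of the critical modes. This selection holds for every $V(r)$ and every ratio $c_2/c_0$.

(iv) \emph{Crystals.} Let $V=0$ in a periodic box with allowed wave vectors $\sum_i n_i\ka_i/j$,
$n_i\in\mathbb{Z}$. Here $\ka_1,\dots,\ka_d$ are independent vectors of equal length $k$ and equal mutual angle
$\gamma$, with $\cos\gamma$ irrational. The integer $j$ is arbitrary for $d\le2$. For $d=3$ all its prime factors
must be congruent to $5$ modulo $6$. Choose the unit of length so that $\mu=1$ at the threshold $k^2=\sigma\mu$.
This threshold is regular for all but finitely many $\sigma$. Near it, for $\lambda_-<0$, there is a stationary
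crystal of $j^d$ cells with
\begin{equation}\label{crystal}
a=i\sqrt2\,Y\sum_{i=1}^d\cos(\ka_i\cdot\er),\qquad Y^2\simeq\frac{|\lambda_-|}{Q},
\end{equation}
where
\begin{gather}
Q=dU_0+\tfrac12U_4+2(d-1)\bar U,\quad U_m=1-\frac{2\kappa^2}{2+m\sigma},\nonumber\\
\bar U=\tfrac12\left(U_{2+2\cos\gamma}+U_{2-2\cos\gamma}\right).
\end{gather}
For $d=1$ it is stable. For $d=2,3$ it is stable above, and unstable below, the value
\begin{equation}\label{crit}
|\lambda_-|=\frac{Q}{2d\bar U}\,\frac{8b^2}{\sigma(2+\sigma)}\,[1+o(1)],
\end{equation}
where $o(1)$ vanishes at the threshold. The lattice is visible in the population $|v|^2\simeq b^2/\sigma^2+y^2$.

To derive these statements, we first reduce the stationary problem to the critical modes. Put $w=0$ and
$u=\phi+\xi+i\eta$, and fix the global phase by $\ip{\phi}{\eta}=0$. At the threshold, the second variation of $G$
in all variables other than $a$ consists of $L_+$, of $L_-$ on $\phi^\perp$, and of $h$ on $E^\perp$. It is therefore
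invertible. For $d\le3$, $G$ is a continuous polynomial on the space of finite-energy fields. The implicit function
theorem then determines the other variables uniquely as analytic functions of $a$ and $b$.

Let $\Phi(a)$ be the resulting value of $G$, measured from its value at $a=0$. Critical points of $\Phi$ are exact
stationary states. By uniqueness, such a state has every spatial symmetry of its $a$. Likewise, $\Phi$ is invariant
under the trap symmetries, under $a\to a^*$, and under $(a,b)\to(-a,-b)$. By (a), $\Phi$ has no linear term, and the
critical point $a=0$ is the PM state.

Set $\epsilon=b+\|a\|$ and $\chi=-h^{-1}\phi$, which is well defined because $\phi\perp E$.
Then $v=v_1+O(\epsilon^3)$ with $v_1=b\chi+a$, while $\xi,\eta=O(\epsilon^2)$. Through order $\epsilon^4$, the terms
of $G$ containing $\xi$ and $\eta$ are
\[
\ip{\xi}{L_+\xi}+2\ip{\xi}{f}+\ip{\eta}{L_-\eta}+2b\ip{\eta}{y},
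\]
with $f=\kappa\phi|v_1|^2+b\Re v_1$. Eliminating them gives
$\Phi=\lambda\|a\|^2+W(a)-W(0)+O(\epsilon^6)$, where
\begin{equation}\label{W}
W=\tfrac12\!\int\!|v_1|^4-\ip{f}{L_+^{-1}f}-b^2\ip{y}{L_-^{-1}y}.
\end{equation}
Ordering the series in powers of $a$ and using the symmetries, we obtain
\begin{align}\label{Phi}
\Phi={}&\lambda_+\|x\|^2+\lambda_-\|y\|^2+T(a)\nonumber\\
&+O(b\|a\|^3)+O(\epsilon^2\|a\|^4),\\
T={}&\tfrac12\!\int\!|a|^4-\kappa^2\ip{\phi|a|^2}{L_+^{-1}\phi|a|^2}.\nonumber
\end{align}
This defines $\lambda_\pm$. The cubic term is absent if some trap symmetry acts on $E$ as $-1$.
For a unit vector $e\in E$ and $g=e+2\kappa\phi\chi e$, Eq.~(\ref{W}) yields
\[
\Gamma=2\|\chi e\|^2+\ip{e}{L_-^{-1}e}-\ip{g}{L_+^{-1}g}.
\]

One inequality fixes the signs of both $T$ and $\Gamma$. If $F=F_1+\phi F_2$ with $F_1\perp\phi$, then
\begin{align*}
\ip{F}{L_+^{-1}F}&=\max_\xi\left[2\ip{F}{\xi}-\ip{\xi}{L_-\xi}-2\|\phi\xi\|^2\right]\\
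&\le\ip{F_1}{L_-^{-1}F_1}+\tfrac12\|F_2\|^2,
\end{align*}
as is seen by maximizing the two parts separately. Hence
\begin{equation}\label{pos}
T\ge\frac{1-\kappa^2}{2}\int|a|^4,\qquad \Gamma\ge2(1-\kappa^2)\|\chi e\|^2 .
\end{equation}
We have $|\kappa|<1$, and $\chi\neq0$ almost everywhere because $h\chi=-\phi$ has no zeros.
This proves Eq.~(\ref{window}). It also shows that, near the threshold, $\Phi>0$ on the boundary of a fixed small
ball. For $\lambda_-<0$, $\Phi$ takes negative values inside the ball, so it has an interior minimum at some
$a\neq0$.

This minimum is only a saddle of $G$, so its stability needs a separate argument. Let $A$ be the second variation of
$G$, which is the conserved energy of the linearized motion. The perturbations of $w$ decouple from those of $(u,v)$
and are treated separately. So are different Bloch wave vectors in a periodic box.

At the threshold the perturbations split into three invariant, $A$-orthogonal subspaces. The first, $\mathcal N$, is
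spanned by the negative-energy modes. The second, $\mathcal Z$, is the generalized eigenspace of zero frequency.
On the remainder $\mathcal P$, $A$ is bounded below by a positive multiple of the squared energy norm.
By (b), the three spectra are disjoint. The projectors on $\mathcal N$ and $\mathcal Z$ are contour integrals of the
resolvent and depend continuously on the state. The splitting, and the definiteness of $A$ on $\mathcal N$ and
$\mathcal P$, therefore persist for all nearby stationary states. A mode with nonreal frequency has zero energy, so
it must lie in the continuation of $\mathcal Z$.

For $w$, the space $\mathcal Z$ has real dimension two. It contains the exact zero mode $w=i(u+v)$, generated by spin
rotation about the field. Its two frequencies add up to zero, so both vanish.

For $(u,v)$, the space $\mathcal Z$ continues $E\oplus iE$ and the two symmetric vectors $\delta u=i\phi$ and
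$\delta u=L_+^{-1}\phi$. Completing the square shows that the number of negative directions of $A$ is that of the
eliminated variables, which is $\dim\mathcal N$, plus that of the Hessian $\Phi''$. Thus $A$ on $\mathcal Z$ has
exactly as many negative directions as $\Phi''$. Their null directions also correspond, apart from the global phase.
This holds separately in each symmetry sector of the state, and gives two rules.

(A) A sector in which $\Phi''\ge0$ is stable. Indeed, $A\ge0$ on this part of $\mathcal Z$, so a mode of zero energy
is a null vector of $A$ and has zero frequency.

(B) Suppose that a nontrivial, absolutely irreducible representation occurs once in $E$. Its sector of $\mathcal Z$
consists of identical copies of one canonical pair, whose squared frequency has the sign of the determinant of its
energy. The sector is therefore unstable exactly when its $2\times2$ block of $\Phi''$ has negative determinant.

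Rule (A) applied to the minimum, and both rules applied to $a=0$, complete the proof of (i).

The same count gives (ii), with the PM state at finite field as the reference. Take $\mu=1$,
$S=2b/\sigma\in(0,1)$ and $C=\sqrt{1-S^2}$. The PM state has $u_0^2+v_0^2=1$, $2u_0v_0=S$ and $u_0>v_0>0$.
Writing $(u,v)=\alpha(u_0,v_0)+\beta(-v_0,u_0)$, the potential part of Eq.~(\ref{G}) becomes, up to a constant,
\begin{align*}
&\tfrac12(n-1)^2-\sigma(\Im\alpha^*\beta)^2\\
&\quad-\sigma\left[\tfrac S2(|\alpha|^2-|\beta|^2-1)+C\Re\alpha^*\beta\right]^2 .
\end{align*}
At wave number $K$, the imaginary and real parts of $(\delta\alpha,\delta\beta)$ have energy matrices
$A_-=K^2-\mathrm{diag}(0,\sigma)$ and
\[
A_+=A_-+\begin{pmatrix}2-\sigma S^2&-\sigma SC\\-\sigma SC&\sigma S^2\end{pmatrix}.
\]
The last matrix is positive definite, with determinant $\sigma S^2(2-\sigma)$. The squared frequencies are the
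eigenvalues of $A_-A_+$ (cf.\ Ref.~\cite{Murata}). For $K^2\ge\sigma$ the energy is nonnegative, and its only null
direction is $y=\Im\beta$ at $K^2=\sigma$. Just below this value, $\det A_-A_+<0$ and the PM state is unstable.
At $K=0$ there are two negative directions, and both belong to the oscillation of frequency $\sigma C$.

The assumption in (ii) therefore provides the splitting into $\mathcal N$, $\mathcal Z$ and $\mathcal P$, with all
negative directions in $\mathcal N$. For $j=1$ the assumption is automatic. The other nonzero frequencies are then
$[\sigma(\sigma+2-\sigma S^2)]^{1/2}$ at $K^2=\sigma$ and at least $3\sigma$ for higher harmonics, and all exceed
$\sigma C$. The $w$ modes have energies $K^2+2b$ and $K^2$, and are treated as before.

We now eliminate all variables except the harmonics $\pm k$ of $y$, where $k^2\approx\sigma$.
With $\alpha=1+\xi$ and $\beta=\zeta+iy$, the fourth-order energy density is
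\begin{align*}
&\xi'^2+\zeta'^2+\tfrac12(2\xi+y^2)^2-2\sigma\xi y^2\\
&\quad-\sigma(S\xi-Sy^2/2+C\zeta)^2 .
\end{align*}
Making it stationary in the harmonics $0$ and $2k$ of $\xi$ and $\zeta$ gives, per unit length,
\begin{gather}
\Phi=(k^2-\sigma)\,\overline{y^2}+\tfrac12Q_S\big(\overline{y^2}\big)^2+\dots,\nonumber\\
Q_S=\sigma(2-\sigma)+\frac{\sigma(4-\sigma-2\nu)}{2+4\sigma-\sigma\nu},\quad \nu=\frac{4S^2}{3+S^2},
\end{gather}
where the bar is a spatial average. Since $\nu<1$ and $\sigma<2$, we have $Q_S>0$. A minimum with
$\overline{y^2}\simeq(\sigma-k^2)/Q_S$ appears for $k^2<\sigma$, and it is stable by (A).

We turn to (iii). The lowest level of $h$ with angular momentum $\ell\ge1$ is positive when $\phi\to0$.
It is negative for large $\mu$, because $\phi^2\le\mu$ implies $h\le-\nabla^2+V-(1-|\kappa|)\mu$.
So a threshold exists.

To remove resonances, write $h=-\nabla^2+\mathcal V(r)$ and regard $\mathcal V$ as the free function.
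It determines $\phi$ through $h\phi+\sigma\phi^3=0$, whose linearization $L_-+2\sigma\phi^2$ is invertible.
The trap is then $V-\mu=\mathcal V-\kappa\phi^2$, and adding a constant to $\mathcal V$ keeps $\lambda=0$.
For normalized radial functions,
\[
\delta(\lambda_i+\lambda_l-2\lambda)=\int\delta\mathcal V\,(R_i^2+R_l^2-2R^2).
\]
If this vanished for all $\delta\mathcal V$, we would have $R_i^2\le2R^2$. The behavior at the origin would force
$\ell_i\ge\ell$, and $R_i$ would vanish at every node of $R$. Sturm's theorem would then give $\lambda_i\ge0$.
Hence every quadrupole resonance with $\lambda_i<0$ can be lifted. An accidental zero level with another angular
momentum can be lifted too, since its radial function behaves differently at the origin.

Next we vary $\sigma$ at fixed $\mathcal V$. This leaves $h$, $L_-$ and $\sigma\phi^2$ unchanged. The nonzero squared
density frequencies are the min-max values of $\ip{\xi}{L_+\xi}/\ip{\xi}{L_-^{-1}\xi}$ on $\phi^\perp$, so they
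decrease strictly with $\sigma$. There are only finitely many coincidences to remove, and each stays removed under
further small changes. The threshold can thus be made regular.

In a circular trap, rotation by $2\pi/\ell$ acts trivially on $E$, which gives the $\ell$-fold symmetry.
Rotation by $\pi/\ell$ acts as $-1$. Take $a\propto R(r)(X\sin\ell\vartheta+iY\cos\ell\vartheta)$ with
$\|a\|^2=X^2+Y^2$. Then
\[
T=T_0(X^2+Y^2)^2+T_2(Y^2-X^2)^2,
\]
with $T_2\ge T_0/2$ because $L_+^{-1}$ decreases with angular momentum. Among states with $x=0$, the leading terms of
Eq.~(\ref{Phi}) are smallest at $Y^2=|\lambda_-|/[2(T_0+T_2)]$. There the coefficient of $X^2$ is
$\Gamma b^2+2T_2\lambda_-/(T_0+T_2)$, which is at most $\lambda_-/6$ for $\lambda_-\le-2\Gamma b^2$.
A nonzero $x$ therefore lowers $\Phi$ by a fixed multiple of $\lambda_-^2$, while the remainder in
Eq.~(\ref{Phi}) is $O(|\lambda_-|^3)$. So $\|x\|$ is of order $|\lambda_-|^{1/2}$ at the minimum.
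The polygon appears in
\[
n_0=\tfrac12|u-v|^2=\tfrac12\phi^2-b\phi\chi-\phi x+O(\epsilon^2).
\]

For $\ell=3$ in a spherical trap, inversion acts as $-1$. Hence $\Phi$ is even in $x$ and in $y$, and its minimum
has $\|a\|^2=O(|\lambda_-|)$. If $|\lambda_-|<\theta b^2$ with $\theta$ small, the term $\lambda_+\|x\|^2$ makes
$\Phi$ strictly convex in $x$ throughout this region. Thus $x=0$, and it remains to minimize $T$ over the shape of
$y=R(r)\mathcal Y$.

Let the mean square of the harmonic $\mathcal Y$ on the sphere be one. Let $I_L$ be the mean square of the
degree-$L$ part of $\mathcal Y^2$, for $L=0,2,4,6$. Then $T=\sum_Lt\big(L(L+1)\big)I_L$, where
\[
t(\Lambda)=\tfrac12\|R^2\|^2-\kappa^2\ip{\phi R^2}{(L_++\Lambda/r^2)^{-1}\phi R^2}
\]
and $L_+$ acts on radial functions. Real harmonics of degree three have only two independent quartic
invariants~\cite{SB}. The competition of tetrahedral and axial shapes that follows is familiar from spherical
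convection~\cite{BR}. Here $I_0=1$, so $I_4$ and $I_6$ are affine functions of $I_2$, and two examples determine them.

For the axial harmonic, the Legendre expansion
$7P_3^2=1+\frac43P_2+\frac{18}{11}P_4+\frac{100}{33}P_6$ gives
\[
(I_2,I_4,I_6)=\left(\tfrac{16}{45},\tfrac{36}{121},\tfrac{10000}{14157}\right).
\]
For $\mathcal Y=\sqrt{105}\,r_1r_2r_3$ on the unit sphere, the mean of $\mathcal Y^4$ is $315/143$.
The overlap of $\mathcal Y^2$ with the cubic harmonic $\sum r_i^4-3/5$ is $-8/55$, and that harmonic has mean square
$16/525$. This gives $(I_2,I_4,I_6)=(0,\frac{84}{121},\frac{800}{1573})$. Consequently
\begin{equation}\label{tet}
T=T_{\rm tet}+\frac{I_2}{1573}\left[1573\,t(6)-1755\,t(20)+875\,t(42)\right].
\end{equation}

The bracket contains terms of both signs, yet it is positive in every trap. By Hardy's inequality,
$L_+^{-1/2}r^{-2}L_+^{-1/2}$ is a bounded positive operator. Calling its spectral variable $1/s$, we have
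\[
t(\Lambda)=t(0)+\int_0^\infty\frac{\Lambda}{\Lambda+s}\,d\rho(s)
\]
with a nonnegative measure $\rho$, and $t(0)>0$ by Eq.~(\ref{pos}). The bracket therefore equals
\begin{equation}
693\,t(0)+11088\int\frac{(s^2-13s+315)\,d\rho(s)}{(s+6)(s+20)(s+42)}>0,
\end{equation}
since the quadratic has no real roots.

To find the zeros of $I_2$, write $\mathcal Y=\tau_{ikl}r_ir_kr_l$ with $\tau$ symmetric and traceless.
Then $I_2$ is a positive multiple of the squared traceless part of $M_{ik}=\tau_{ilm}\tau_{klm}$.
Place the maximum of $\mathcal Y$ on the third axis and rotate about that axis, so that
$\tau_{133}=\tau_{233}=\tau_{123}=0$ and $\tau_{333}\ge1$. Direct evaluation gives
\begin{gather*}
M_{22}-M_{11}=2\tau_{333}(\tau_{113}-\tau_{223}),\\
M_{33}-\tfrac12(M_{11}+M_{22})=\tau_{333}^2-2(\tau_{111}^2+\tau_{112}^2).
\end{gather*}
If both vanish, the normalized $\tau$ is fixed up to a rotation about the third axis. The zeros of $I_2$ are thus
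exactly the rotated tetrahedral harmonics. The same formulas show that $I_2$ grows quadratically with the distance
from them.

After the rescaling $y\to|\lambda_-|^{1/2}y$, the function $\Phi/\lambda_-^2$ tends to $-\|y\|^2+T(y)$ together with
its derivatives. This limit has a single orbit of minima, nondegenerate in the transverse directions. In a
transverse slice through a tetrahedral minimum, the implicit function theorem gives a unique critical point of
$\Phi$. Being unique, it is fixed by the tetrahedral group. This proves (iii).

Finally, consider (iv). Take two wave vectors with integer labels $\mathbf n$ and $\mathbf n'$, where
$\mathbf n+\mathbf n'=j\mathbf p$ with $\mathbf p\in\mathbb Z^d$, and put $\mathbf q=\mathbf n-\mathbf n'$.
Since $\cos\gamma$ is irrational, their quadrupole energies add up to zero only if
\begin{equation}\label{arith}
j^2|\mathbf p|^2+|\mathbf q|^2=j^2\Big(\sum p_i\Big)^2+\Big(\sum q_i\Big)^2=4j^2 .
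\end{equation}
As $3$ is not a square, $\sum p_i\in\{0,\pm2\}$, and $2j$ divides $\sum q_i$. We claim that $j$ divides $\mathbf q$.
This is immediate for $d=1$. For $d=2$ it follows from $(q_1-q_2)^2=j^2[4-(p_1-p_2)^2]$, with $p_1-p_2$ even.
For $d=3$, let $\varpi=e^{2\pi i/3}$. Then
\[
2|q_1+\varpi q_2+\varpi^2q_3|^2=3|\mathbf q|^2-\Big(\sum q_i\Big)^2
\]
is divisible by $j^2$. The prime factors of $j$ are odd and remain prime in $\mathbb Z[\varpi]$, so all $q_i$ agree
modulo $j$. Since $j$ divides their sum and is prime to $3$, the claim follows.

Now $|\mathbf p|^2$ is $0$, $2$ or $4$. In the outer cases, one of $\mathbf p$ and $\mathbf q/j$ vanishes and the
other is twice a unit vector. In the middle case they have the same two nonzero positions (by parity if $d=3$), and
they are orthogonal by Eq.~(\ref{arith}). In every case both wave vectors are among the $\pm\ka_i$. There is thus no
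quadrupole resonance, and the case $\mathbf p=0$ shows that $E$ contains only the $\pm\ka_i$. Translations,
inversion and permutations of the $\ka_i$ act on $E$ absolutely irreducibly.
A density resonance between squared wave numbers $mk^2$ and $m'k^2$ requires $m,m'<1$ and
$\sigma(1-m)^2=m'(2+\sigma m')$. This excludes only finitely many $\sigma$.

A half-period translation acts on $E$ as $-1$, so $\Phi$ is even in $x$, in $y$ and in $b$.
For $a=\sqrt2\sum z_i\cos(\ka_i\cdot\er)$, and per unit volume,
\begin{align*}
T={}&\tfrac12U_0\Big(\sum|z_i|^2\Big)^2+\tfrac14U_4\sum|z_i|^4\\
&+2\bar U\sum_{i<l}(\Re z_i^*z_l)^2 .
\end{align*}
Also $\chi=1/\sigma$, which gives $\Gamma=8/[\sigma(2+\sigma)]$. The line $z_i=iY$ is the fixed set of inversion,
permutations and $x\to-x$. The minimum of $\Phi$ on this line is therefore a critical point, and it is the
crystal~(\ref{crystal}).

Under inversion and permutations, $E$ splits into inequivalent, absolutely irreducible parts: cosines or sines, with
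coefficients that are either all equal or sum to zero. The sine sectors contain the exact translational zero modes,
so they are stable by (B). In the cosine sectors, the second variation of $\Phi$ for $\delta z_i=X_i+iY_i$ is, to
leading order,
\[
\Gamma b^2\sum X_i^2+2QY^2\sum Y_i^2
\]
for equal coefficients, and
\begin{equation}\label{block}
(\Gamma b^2-2d\bar UY^2)\sum X_i^2+(U_4-4\bar U)Y^2\sum Y_i^2
\end{equation}
for coefficients of zero sum.

The corrections to $\Gamma b^2$ in the first form are $o(b^2)$ even when $b\ll Y$, because $\Phi$ does not depend on
the overall phase of $a$ at $b=0$. That sector is stable by (A). In Eq.~(\ref{block}), $U_4-4\bar U<0$, because
$U_m$ is positive and concave in $m$, so that $\bar U\ge U_4/2$. By (B), the crystal is stable when the first
coefficient is negative as well, and unstable when it is positive. This is Eq.~(\ref{crit}). The sector is absent
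for $d=1$. For $c_2\ll c_0$, the critical $|\lambda_-|$ tends to $\Gamma b^2$ in two dimensions and to
$\frac{10}{9}\Gamma b^2$ in three.

These results have definite limits. They concern the Bogoliubov spectrum, and do not show nonlinear stability for
all times, or that a noisy PM state settles into one of the patterns. For an exactly harmonic trap, regularity is a
finite set of inequalities that we have not evaluated. The crystals may contain arbitrarily many cells, but the
allowed neighborhood of the threshold depends on their number. In an infinite gas condition (b) fails, and
oscillatory instabilities of the type found in Ref.~\cite{Bernier} are to be expected.

In summary, the rotonlike instability of a confined antiferromagnetic condensate is accompanied by stationary
stripes, polygons, tetrahedra and crystals with entirely real excitation spectra. Away from resonances, their
negative-energy modes cannot grow, and stability is decided by the critical modes alone. The energy of these modes
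selects the tetrahedron at the onset of the $\ell=3$ instability, whatever the spherical trap and the scattering
lengths, and it gives the stability boundary of the crystals in closed form.

\end{document}
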